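\documentclass{article}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Aone}{{\mathbb{A}^1}}
\newcommand{\Gm}{{\mathbb{G}_m}}
\newcommand{\Gmp}[1]{{\mathbb{G}_m^{\wedge #1}}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\SH}{\mathbf{SH}}
\newcommand{\Add}{\mathbf{Add}}
\newcommand{\Aff}{\mathbf{Aff}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hyp}{\operatorname{Hyp}}
\newcommand{\Form}{\operatorname{Form}}
\newcommand{\Cor}{\operatorname{Cor}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\colim}{\operatorname{colim}}
\newcommand{\Spec}{\operatorname{Spec}}
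\newcommand{\add}{\operatorname{add}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\eff}{{\text{eff}}}
\newcommand{\ul}{\underline}
\newcommand{\wequi}{\simeq}
\newcommand{\iso}{\cong}
\newcommand{\qq}{/\!\!/}

\newtheorem{prop}{Proposition}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{corr}[prop]{Corollary}
\newtheorem*{thm*}{Theorem}

\title{The Grayson Filtration of Hermitian K-Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We filter the hermitian $K$-theory of any regular ring with involution in which
$2$ is invertible, using commuting self-adjoint automorphisms. For smooth
schemes over a perfect field we prove that this explicit filtration is the
generalized slice filtration, as predicted by Bachmann following a proposal of
Markett--Schlichting. The comparison holds with coefficients in any semisimple
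algebra with involution, and determines the generalized slices of hermitian
$K$-theory with such coefficients. As an application we obtain a Matsumoto
theorem for non-split stable symplectic groups.
\end{abstract}

\section{Introduction}

There are two quite different constructions of the Atiyah-Hirzebruch spectral
sequence for algebraic $K$-theory. Grayson's \cite{grayson95} is elementary. It
filters $K(R)$ by the $K$-theory of projective modules with commuting
automorphisms, and it works for every regular ring, commutative or not.
Voevodsky's is formal. It applies the slice filtration to the motivic spectrum
$KGL$. By theorems of Suslin \cite{suslin} and Garkusha-Panin \cite{gp-ss}, the
two agree for smooth varieties.

For hermitian $K$-theory the formal half of this story is due to Bachmann
\cite{bachmann}. He showed that the generalized slices $\tilde{s}_n KO$ of
Spitzweck-{\O}stv{\ae}r follow the pattern $\ZZ, \ZZ/2, \ZZ/2, 0, \ZZ, 0, 0, 0$
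of real topological $K$-theory, with Milnor-Witt motivic cohomology $\tilde{H}\ZZ$
in the first place. This leaves three questions. (1) Is there a hermitian version
of Grayson's filtration, for all regular rings and all four shifts of the
duality? (2) Is it the generalized slice filtration, as predicted in the
introduction of \cite{bachmann}? (3) What are the generalized slices for
hermitian forms over a central simple algebra with involution, that is, for the
non-split classical groups? We answer all three when $2$ is invertible.

Let $\Phi$ be an invariant of additive categories with duality. Write
$\Phi\{t\}$ for the value of $\Phi$ on the category of objects with $t$
commuting automorphisms, modulo the contributions in which one automorphism is
the identity. A form on such an object is a form for which the automorphisms are
self-adjoint. For a ring $R$ we write $C_*\Phi(R)$ for the result of evaluating
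$\Phi$ on the projective modules over the simplicial ring $R[\Delta^\bullet]$.
The layers of our filtration come from the following groups, for $j \in \ZZ/4$:
\begin{align*}
j \text{ even:} \quad Z^j &= GW_0^{[j]}, & N^j &= \coker(K_1 \to GW_1^{[j]}), \\
j \text{ odd:} \quad Z^j &= \coker(GW_0^{[j-1]} \to K_0), & N^j &= 0.
\end{align*}
Thus $Z^0$ and $Z^2$ are the Grothendieck groups of hermitian and of
skew-hermitian forms.

\begin{thm*}[see Theorem \ref{thm:tower}]
Let $R$ be a regular noetherian ring with involution, not necessarily
commutative, with $1/2 \in R$. For each $m$ there is a natural, strongly
convergent spectral sequence whose abutment in degree $n \ge 1$ is
$GW_n^{[m]}(R)$, and whose initial terms in degree $n$ are
\[ H_{n-t}\, C_* Z^{m-t}\{t\}(R) \quad\text{and}\quad
   H_{n-t-1}\, C_* N^{m-t}\{t\}(R) \qquad (t \ge 0). \]
\end{thm*}

We call the underlying tower the \emph{Grayson filtration}. Our main result
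identifies it.

\begin{thm*}[see Theorem \ref{thm:main} and Corollary \ref{corr:KO}]
Let $k$ be a perfect field of characteristic not $2$ and $A$ a finite
dimensional semisimple $k$-algebra with involution. On smooth $k$-schemes, the
sheafified Grayson filtration of $X \mapsto GW^{[m]}(A \otimes \cO(X))$ is the
generalized slice filtration. For $A = k$ the complexes $C_* Z^j\{t\}$ compute
the weight $t$ cohomology theories of $\tilde{H}\ZZ$, $0$, $H_\mu \ZZ$ and
$H_\mu \ZZ/2$, for $j = 0, 1, 2, 3$ respectively.
\end{thm*}

In particular, Milnor-Witt motivic cohomology is computed by quadratic spaces
with commuting self-adjoint automorphisms. For general $A$ the proof produces a
motivic spectrum $KO_A$, and the theorem answers question (3).

\begin{thm*}[see Theorem \ref{thm:csa}]
Let $A$ be central simple over $k$, with an orthogonal involution. Then
\[
\tilde{s}_n KO_A \wequi T^{\wedge n} \wedge
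  \begin{cases}
  \tilde{s}_0 KO_A      & n \equiv 0 \pmod{4} \\
  H(\ZZ/2)_A            & n \equiv 1 \pmod{4} \\
  \tilde{H}\ZZ_A^-      & n \equiv 2 \pmod{4} \\
  0                     & n \equiv 3 \pmod{4},
  \end{cases}
\]
and there is a triangle $H(\ZZ/2)_A[1] \to \tilde{s}_0 KO_A \to \tilde{H}\ZZ_A^+$.
\end{thm*}

Here $\tilde{H}\ZZ_A^\pm$ are effective homotopy modules whose underlying
sheaves are the Grothendieck groups of $\pm$-hermitian forms. The sheaf
underlying $H(\ZZ/2)_A$ is $\ZZ/2$ on fields that split $A$ and zero on the
others. For $A = k$ this is Bachmann's pattern. Symplectic and unitary
involutions are covered as well. The vanishing for $n \equiv 3$ leads to a
presentation of $K_2$ of the stable symplectic group of $A$ by pairs of commuting
self-adjoint automorphisms (Corollary \ref{corr:matsumoto}).

There are two main ideas. First, a form $\varphi$ with a self-adjoint
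automorphism $\theta$ is the same as a pair of forms $(\varphi, \varphi\theta)$
on one module. Up to $\Aone$-homotopy, such pairs model the fibre of the
forgetful map $GW \to K$, and Karoubi's fundamental theorem identifies this fibre
with a shift of $GW$. Second, \emph{every} additive invariant $\Phi$ of
categories with duality defines a very effective spectrum, whose
$\Gm$-suspensions are computed by the $\Phi\{t\}$ (Theorem \ref{thm:machine}).
This generality lets us treat truncations, kernels and cokernels together, and it
reduces the comparison to statements about $K_0$ and $GW_0$ of semisimple
algebras.

\paragraph{Relationship to Other Works.}

The idea of a Grayson filtration on hermitian $K$-theory, and the expected shape
of its layers, are due to Markett and Schlichting. Markett's thesis
\cite{markett} constructs a tower from automorphisms for regular rings in even
shifts. For odd shifts it proposes a tower and verifies it in weight one. The
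joint work announced in \cite{bachmann} has, to our knowledge, not appeared. Our
first theorem carries out their plan and may overlap with that unpublished work.
Since we cannot compare constructions directly, we show in Proposition
\ref{prop:unique} that any filtration with the expected layers and connectivity
agrees with ours.

Taking $A = B \times B^{op}$ gives ordinary $K$-theory. In that case the tower is
modelled on \cite{grayson95}, the comparison for $B = k$ is
\cite{suslin,gp-ss}, and the slices for central simple $B$ are due to Kahn-Levine
\cite{kl}. Our cancellation argument follows Voevodsky \cite{voevodsky}; for
$\Phi = GW_0$ and $A = k$, cancellation is due to Druzhinin \cite{druzhinin}. The
deformation used to prove effectivity is Suslin's \cite{suslin}, and the strategy
of combining it with cancellation is that of Bachmann-Fasel \cite{bf}. A
different geometric model of $\tilde{f}_0 KO$ is given in \cite{hjny}.

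The abstract filtration of $KO$ has been studied over more general commutative
bases in \cite{bem,kro}. We do not compare our tower with it in mixed
characteristic, and we prove nothing in characteristic $2$.

\paragraph{Organisation of this Article.}

Section \ref{sec:recollections} lists the results we quote. In Section
\ref{sec:pairs} we analyse pairs of forms, and in Section \ref{sec:tower} we
build the filtration; these two sections use no motivic homotopy theory. Section
\ref{sec:effective} constructs effective spectra from additive invariants.
Section \ref{sec:comparison} proves the comparison theorem, and Section
\ref{sec:algebras} treats central simple algebras.

\paragraph{Conventions.}

The field $k$ is perfect of characteristic different from $2$, and $F$ denotes a
finitely generated extension of $k$. Sheaves are Nisnevich sheaves on $Sm(k)$.
Grading is homological. Limits and colimits of spaces and spectra are homotopy
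limits and colimits. We regard abelian groups as spectra concentrated in degree
zero. Motivic notation follows \cite{bachmann}.

\section{Recollections on Hermitian K-Theory and Slices}
\label{sec:recollections}

Let $\Add$ be the $(2,1)$-category of small, idempotent complete,
$\ZZ[1/2]$-linear additive categories with duality. Its morphisms are the duality
preserving additive functors and its $2$-morphisms are the natural isometries. A
\emph{form} on $P \in \cM$ is a symmetric isomorphism $P \to P^*$, and
$\Form(\cM)$ is the groupoid of objects with a form. We write $\cM^-$ for $\cM$
with the sign of the bidual map changed. We write $\Hyp \cM$ for $\cM \times
\cM^{op}$ with the duality exchanging the factors. The morphism $\cM \to \Hyp
\cM$, $P \mapsto (P, P^*)$, induces the forgetful functor $\Form(\cM) \to
\Form(\Hyp \cM) \wequi \cM^\simeq$.

Give $\cM$ the split exact structure, and let $GW^{[j]}(\cM)$, $j \in \ZZ/4$, be
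its Grothendieck-Witt spectra \cite{schlichting}. They preserve finite products
and filtered colimits, and have the following properties.

\begin{enumerate}[(H1)]
\item The spectrum $\tau_{\ge 0} GW^{[0]}(\cM)$ is the group completion of
  $\Form(\cM)$. Moreover $GW^{[j+2]}(\cM) \wequi GW^{[j]}(\cM^-)$, and
  $GW^{[j]}(\Hyp \cM)$ is the connective $K$-theory spectrum $K(\cM)$
  \cite{schlichting}.
\item There is a natural cofibre sequence $GW^{[j]}(\cM) \to GW^{[j]}(\Hyp \cM)
  \to GW^{[j+1]}(\cM)$ \cite[Theorem 6.1]{schlichting}.
\item If $j$ is odd and $\cM$ is semisimple abelian, then $K_0(\cM) \to
  GW_0^{[j]}(\cM)$ is surjective. Its cokernel is an odd Witt group, which
  vanishes by \cite[Proposition 5.2]{bw}.
\item If $R$ is a regular noetherian ring with involution and $1/2 \in R$, then
  $GW_n^{[j]}(R) \iso GW_n^{[j]}(R[\lambda])$ for $n \ge 0$. For even $j$ this is
  Karoubi's theorem, see \cite[Section 1]{hornbostel}. For odd $j$ it follows
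  from the even case, (H2) and homotopy invariance of $K$-theory.
\end{enumerate}

Let $\Omega^\infty_s: \SH(k) \to \SH^{S^1}(k)$ be the forgetful functor. We
recall three facts about slices.

\begin{enumerate}[(S1)]
\item The category $\SH(k)^\eff$ has a $t$-structure for which $\Omega^\infty_s$
  is $t$-exact and conservative. Its non-negative part consists of the very
  effective spectra. We have $\tilde{f}_t E \wequi f_t(E_{\ge t})$ and $T \wedge
  \tilde{f}_t E \wequi \tilde{f}_{t+1}(T \wedge E)$ \cite[Proposition 4, Lemmas 8
  and 10]{bachmann}.
\item For $t \ge 0$, $\Omega^\infty_s$ commutes with $f_t$ \cite[Theorems 7.1.1
  and 9.0.3]{levine}.
\item If $U \subset X$ is dense open in a smooth scheme, then
  $\Sigma^\infty_{S^1} X/U$ is $1$-effective. (Stratify the complement by smooth
  schemes and use homotopy purity.)
\end{enumerate}

We refine the generalized slice filtration by putting $\tilde{f}_{t+1/2} E =
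f_t(E_{\ge t+1})$. By (S1) and (S2), for integers $t \ge 0$ we have
\begin{equation} \label{eq:intrinsic}
\Omega^\infty_s \tilde{f}_t E \wequi f_t \tau_{\ge t} \Omega^\infty_s E, \qquad
\Omega^\infty_s \tilde{f}_{t+1/2} E \wequi f_t \tau_{\ge t+1} \Omega^\infty_s E.
\end{equation}
So this tower of $S^1$-spectra depends only on $\tau_{\ge 0} \Omega^\infty_s E$.

Finally we use the following theorem on framed transfers \cite{gp-framed,agp},
in the form of \cite[Section 3.4]{ehksy}.

\begin{enumerate}
\item[(F)] Let $h$ be a homotopy invariant presheaf of abelian groups on framed
  correspondences over $k$, sending finite disjoint unions to products. Then the
  sheaf $h_{Nis}$ is strictly homotopy invariant, and $(h_{-1})_{Nis} \to
  (h_{Nis})_{-1}$ is an isomorphism.
\end{enumerate}

Contraction is exact on strictly homotopy invariant sheaves, and a morphism of
such sheaves is an isomorphism if it is one on all fields $F$ \cite{morel}.

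\section{Pairs of Forms}
\label{sec:pairs}

An \emph{additive invariant} is a functor $\Phi$ from $\Add$ to connective
spectra which preserves finite products and filtered colimits. It takes
orthogonal sums of functors to sums of maps. Suspensions, connective covers,
homotopy groups and cofibres of additive invariants are again additive
invariants.

Let $\Aut \cM$ be the category of pairs $(P, \theta)$ with $\theta$ an
automorphism of $P$, with duality $(P,\theta)^* = (P^*, \theta^*)$. The functor
$P \mapsto (P, 1)$ has a retraction. We put
\[ \Phi\{1\}(\cM) = \cof(\Phi(\cM) \to \Phi(\Aut \cM)), \qquad
   \Phi\{t+1\} = (\Phi\{t\})\{1\}. \]
These are additive invariants, and $\Phi\{t\}(\cM)$ is a natural summand of
$\Phi(\Aut^t \cM)$.

Let $\Aff$ be the category of affine spaces over $\ZZ$. A \emph{family} is a
presheaf $U \mapsto \cM_U \in \Add$ on $\Aff$, together with $\cO(U)$-linear
structures on the $\cM_U$ that are compatible with pullback. The basic example
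is the category of finitely generated projective $R \otimes \cO(U)$-modules. If
$\cM$ is a family then so are $\cM^-$, $\Hyp \cM$ and $\Aut \cM$. We put
$C_*\Phi(\cM) = |\Phi(\cM_{\Delta^\bullet})|$. A morphism of additive invariants
is an \emph{$\Aone$-equivalence} if it induces an equivalence on $C_*$ for every
family. This property is preserved by $\{1\}$ and by precomposition with $\Hyp$.

We need a version of Quillen's Theorem B; compare \cite{mn}. For a presheaf of
spaces $B$ on $\Aff$, localize the presheaves over $B$ at the projections $V
\times \Aone \to V$, for all $V \in \Aff$ and all maps $V \to B$. Call the
inverted maps \emph{$B$-equivalences}. Colimits of presheaves are universal, which
has the following consequences. Base change preserves both equivalences and local
objects, and hence commutes with localization. A map over $B$ is a
$B$-equivalence if this holds after base change to every representable presheaf.
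Note also that a $B$-equivalence is a $B'$-equivalence for any $B \to B'$, and
that a $*$-equivalence induces an equivalence on $|({-})(\Delta^\bullet)|$.

\begin{lemm} \label{lemm:thmB}
Let $f: \mathcal{C} \to \mathcal{D}$ be a morphism of presheaves of categories on
$\Aff$. For $y \in \mathcal{D}(U)$, let $y \backslash f$ be the presheaf over $U$
of classifying spaces of comma categories. Suppose that every morphism $y \to y'$
in $\mathcal{D}(U)$ induces a $U$-equivalence $y' \backslash f \to y \backslash
f$. Then for $y \in \mathcal{D}(*)$, the map from $y \backslash f$ to the
sectionwise fibre of $|\mathcal{C}| \to |\mathcal{D}|$ over $y$ is a
$*$-equivalence.
\end{lemm}
\begin{proof}
Let $B_n$ be the presheaf of chains $y_0 \to \dots \to y_n$ in $\mathcal{D}$, and
let $E_n \to B_n$ have fibres $y_n \backslash f$. As in \cite[Section
1]{quillen}, the realization $|E| \to |B|$ is $|\mathcal{C}| \to |\mathcal{D}|$.
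By hypothesis, every $[n'] \to [n]$ induces a $B_n$-equivalence $E_n \to E_{n'}
\times_{B_{n'}} B_n$.

Let $E'_n$ be the localization of $E_n$ over $B_n$. Then $E'_\bullet \to
B_\bullet$ is a cartesian transformation, so $E'_0 \wequi |E'| \times_{|B|} B_0$
by descent. The map $|E| \to |E'|$ is a colimit of $|B|$-equivalences. Hence $|E|
\times_{|B|} B_0 \to E'_0$ is a $B_0$-equivalence. So is $E_0 \to E'_0$, and
therefore so is $E_0 \to |E| \times_{|B|} B_0$. Now pull back along $y$.
\end{proof}

Put $H = \Form(\cM)$, $I = \cM^\simeq$ and $D = \Form(\Aut \cM)$. A form on
$(P,\theta)$ is a form $\varphi$ on $P$ such that $\varphi\theta$ is also a form.
Thus
\[ D \wequi H \times_I H, \]
and the objects with $\theta = 1$ constitute the diagonal $H \to D$. For $X = H,
I, D$, let $X/H$ be the cofibre of $H \to X$ in $\mathcal{E}_\infty$-monoids. We
obtain a natural map
\begin{equation} \label{eq:pairs}
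D/H \to H/H \times_{I/H} H/H \wequi \Omega(I/H).
\end{equation}

Write $G = \tau_{\ge 0} GW^{[0]}$ and $G' = \cof(G \to G \circ \Hyp)$. The monoid
$I/H$ is grouplike, because $P \oplus P^*$ carries a form. So by (H1) it is
$\Omega^\infty G'(\cM)$. The group completion of $D/H$ is $\Omega^\infty
G\{1\}(\cM)$. Hence \eqref{eq:pairs} induces a morphism of additive invariants
$\kappa: \Sigma G\{1\} \to \tau_{\ge 1} G'$.

\begin{prop} \label{prop:pairs}
The morphism $\kappa: \Sigma G\{1\} \to \tau_{\ge 1} G'$ is an
$\Aone$-equivalence.
\end{prop}
\begin{proof}
Let $\cM$ be a family. Group completion commutes with geometric realization, so
it suffices to show that \eqref{eq:pairs} is a $*$-equivalence.

The space $X/H$ is the classifying space of Quillen's category $X \qq H$
\cite{grayson76}. This has the same objects as $X$, and a morphism $x \to x'$ is
an isomorphism class of pairs $(s \in H,\ x \oplus s \iso x')$. (Such pairs have
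no non-trivial automorphisms, so nothing is lost in passing to isomorphism
classes.) We apply Lemma \ref{lemm:thmB} to $f: H \qq H \to I \qq H$.

The comma category of $f$ under $y$ is equivalent to the following category
$\cS(y)$. An object is a pair $(s, \psi)$, where $s = (S, \varphi_s) \in H$ and
$\psi$ is a form on $y \oplus S$. A morphism $(s,\psi) \to (s',\psi')$ is a
morphism $[v, \beta: s \perp v \iso s']$ of $H \qq H$ such that $1_y \oplus
\beta$ is an isometry from $\psi \perp \varphi_v$ to $\psi'$. In particular
$\cS(0) \wequi D \qq H$ and $0 \downarrow (I \qq H) \wequi H \qq H$. Under these
equivalences the map of Lemma \ref{lemm:thmB} for $y = 0$ is \eqref{eq:pairs}.

It remains to check the hypothesis of the lemma. Up to isomorphism, a morphism of
$I \qq H$ over $U$ is $y \to y \oplus W$ for some $w = (W, \varphi_w) \in H$. It
induces
\[ a: \cS(y \oplus W) \to \cS(y), \qquad (s, \psi) \mapsto (w \perp s, \psi). \]
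Define $b: \cS(y) \to \cS(y \oplus W)$ by $(s,\psi) \mapsto (s, \psi \perp
\varphi_w)$, reordering the summands. Adding $w$ gives a natural transformation
$\id \to ab$.

Now let $(s,\psi) \in \cS(y \oplus W)$. There are two forms $\psi_1, \psi_2$ on $y
\oplus W \oplus W \oplus S$, where $\psi_i$ uses the $i$-th copy of $W$ for $\psi$
and puts $\varphi_w$ on the other copy. We have $ba(s,\psi) = (w \perp s,
\psi_2)$. Adding $w$ gives a natural transformation from the identity to the
functor $(s,\psi) \mapsto (w \perp s, \psi_1)$. Since $-1$ is an isometry of $w$,
we have $\psi_2 = g^*\psi_1$, where
\[ g = \begin{pmatrix} 0 & 1 \\ -1 & 0 \end{pmatrix} \]
acts on $W \oplus W$. As $g$ is a product of elementary matrices, there is
$g(\lambda) \in SL_2(\ZZ[\lambda])$ with $g(0) = 1$ and $g(1) = g$. The assignment
\[ (s,\psi) \mapsto (w \perp s,\ g(\lambda)^*\psi_1) \]
is a functor, because $g(\lambda)$ acts only on $W \oplus W$ and morphisms act
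only on $S$. It is natural in $V \to U$, and so defines an $\Aone$-homotopy over
$U$. Hence $a$ and $b$ are mutually inverse $U$-equivalences.
\end{proof}

\paragraph{Remark.} For a family of the form $\Hyp \cM$, the proposition says
that $\Sigma K\{1\} \to \tau_{\ge 1} K$ becomes an equivalence after $C_*$. This
is Grayson's fibration theorem \cite{grayson95}.

\section{The Grayson Filtration}
\label{sec:tower}

For $j \in \ZZ/4$ we define additive invariants
\[ G^j = \begin{cases} \tau_{\ge 0} GW^{[j]} & j \text{ even} \\
   \cof(G^{j-1} \to G^{j-1} \circ \Hyp) & j \text{ odd.} \end{cases} \]
For odd $j$, (H2) gives a map $G^j \to GW^{[j]}$ with cofibre $\Sigma \tau_{<0}
GW^{[j-1]}$. This map is an isomorphism on $\pi_n$ for $n \ge 1$, and it identifies
$\pi_0 G^j$ with the image of $K_0$. In all cases $\pi_0 G^j$ is the invariant
$Z^j$ of the introduction. For even $j$, (H2) also gives
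\begin{equation} \label{eq:N}
N^j = \coker(K_1 \to GW_1^{[j]}) \iso \ker(GW_0^{[j-1]} \to K_0).
\end{equation}

\begin{lemm} \label{lemm:step}
For every $j$ there are a morphism $\kappa_j: \Sigma G^{j-1}\{1\} \to \tau_{\ge 1}
G^j$ and an $\Aone$-equivalence $\cof(\kappa_j) \to \Sigma N^j$.
\end{lemm}
\begin{proof}
For odd $j$ this is Proposition \ref{prop:pairs}, applied to $\cM$ or to $\cM^-$.

Let $j$ be even. We have $\Aut \Hyp \cM \wequi \Hyp \Aut \cM$, compatibly with the
functors from $\Aut \cM$. So $\Sigma G^{j-1}\{1\}$ is the cofibre of $\Sigma
G^{j-2}\{1\} \to \Sigma G^{j-2}\{1\} \circ \Hyp$. Applying $\kappa_{j-1}$ to both
terms gives an $\Aone$-equivalence
\[ \Sigma G^{j-1}\{1\} \to \Theta :=
   \cof(\tau_{\ge 1} GW^{[j-1]} \to \tau_{\ge 1} GW^{[j-1]} \circ \Hyp). \]
By (H2) there is a map $\Theta \to GW^{[j]}$, whose cofibre is the cofibre of
$\tau_{\le 0} GW^{[j-1]} \to K_0$. This has $\pi_n = 0$ for $n \ge 2$, and $\pi_1 =
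N^j$ by \eqref{eq:N}. Since $\Theta$ is $1$-connective, we obtain a cofibre
sequence $\Theta \to \tau_{\ge 1} G^j \to \Sigma N^j$. Let $\kappa_j$ be the
composite $\Sigma G^{j-1}\{1\} \to \Theta \to \tau_{\ge 1} G^j$.
\end{proof}

Fix $m$. For integers $t \ge 0$ put
\[ W^t = \Sigma^t G^{m-t}\{t\}, \qquad
   W^{t+1/2} = \Sigma^t (\tau_{\ge 1} G^{m-t})\{t\}. \]
The maps $\Sigma^t \kappa_{m-t}\{t\}$ and the connective covers assemble into the
\emph{Grayson filtration}
\[ \dots \to W^{3/2} \to W^1 \to W^{1/2} \to W^0 = G^m. \]

\begin{thm} \label{thm:tower}
For every family $\cM$ and integer $t \ge 0$, the spectrum $C_* W^t(\cM)$ is
$t$-connective, and there are natural cofibre sequences
\begin{gather*}
C_* W^{t+1/2}(\cM) \to C_* W^t(\cM) \to \Sigma^t C_* Z^{m-t}\{t\}(\cM), \\
C_* W^{t+1}(\cM) \to C_* W^{t+1/2}(\cM) \to \Sigma^{t+1} C_* N^{m-t}\{t\}(\cM).
\end{gather*}
The associated spectral sequence converges strongly to $\pi_* C_* G^m(\cM)$. For
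a regular noetherian ring $R$ with involution and $1/2 \in R$, the abutment is
$GW_n^{[m]}(R)$ in degrees $n \ge 1$ and $Z^m(R)$ in degree $0$.
\end{thm}
\begin{proof}
Connectivity and the first sequence are immediate from the definitions. The second
sequence is Lemma \ref{lemm:step}, twisted by $\{t\}$. Only finitely many layers
contribute in each degree, which gives strong convergence. For regular $R$ we have
$G^m(R) \wequi C_* G^m(R)$ by (H4).
\end{proof}

\section{Additive Invariants and Effective Spectra}
\label{sec:effective}

From now on we fix a finite dimensional semisimple $k$-algebra $A$ with a
$k$-linear involution $\sigma$. For $X, Y \in Sm(k)$ with $Y$ affine, let
$\cP(X,Y)$ be the category of vector bundles on $X$ with an $\cO_X$-linear action
of $A \otimes \cO(Y)$. The dual of $P$ is the dual bundle, on which $a \otimes y$
acts by the transpose of $\sigma(a) \otimes y$. Put $\cP(X) = \cP(X, \Spec k)$, so
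that $\cP(X, \mathbb{G}_m^t) = \Aut^t \cP(X)$.

Since $k$ is perfect, $A$ is separable. So for affine $X$, $\cP(X)$ is the
category of finitely generated projective modules over the regular ring $A
\otimes \cO(X)$. The reduced trace identifies our duality with the usual one. For
every $X$, the assignment $U \mapsto \cP(X \times U)$ is a family. We write
$C_*\Phi(X)$ for the resulting spectrum, and
\[ M(\Phi) = L_{Nis}\, C_*\Phi(-). \]

A span $X' \xleftarrow{f} \Gamma \xrightarrow{g} X$, with $f$ finite syntomic and
$\omega_f$ trivialized, gives a duality preserving functor $f_* g^*: \cP(X) \to
\cP(X')$. A framed correspondence determines such a span, compatibly with
composition \cite{hjny}. So (F) applies to the presheaves $\pi_i C_*\Phi$. It
follows that $M(\Phi)$ is $\Aone$-local. It is therefore the motivic localization
of $X \mapsto \Phi(\cP(X))$.

Let $u$ be the coordinate on $\Gm$. The functor $\cP(X) \to \Aut \cP(X \times
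\Gm)$, $P \mapsto (P[u^{\pm 1}], u)$, induces after projection to the reduced
summands a map
\begin{equation} \label{eq:bond}
C_*\Phi(X) \to \Omega_\Gm C_*\Phi\{1\}(X),
\end{equation}
natural in $X$ and $\Phi$. The goal of this section is the following result.

\begin{thm} \label{thm:machine}
For every additive invariant $\Phi$, the maps \eqref{eq:bond} make
$(M(\Phi\{t\}))_{t \ge 0}$ into a very effective spectrum $E(\Phi) \in \SH(k)$
with
\[ \Omega^\infty_s(\Gmp{t} \wedge E(\Phi)) \wequi M(\Phi\{t\}). \]
The functor $E$ preserves cofibre sequences and inverts $\Aone$-equivalences, and
$E(\Phi\{1\}) \wequi \Gm \wedge E(\Phi)$ naturally in $\Phi$.
\end{thm}

For smooth affine $Y, Y'$, let $\Cor(Y,Y')$ be the Grothendieck group of forms in
the category $\cP(Y,Y')$ defined with $A = k$. Tensor products give a composition
and an external product $\boxtimes$. Call two elements \emph{homotopic}, written
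$\sim$, if they are the restrictions to $0$ and $1$ of an element of $\Cor(Y
\times \Aone, Y')$. Let $e \in \Cor(\Gm,\Gm)$ be the constant map with value $1$,
and let $p = \id - e$, an idempotent. Let $\tau$ exchange the factors of $\Gm
\times \Gm$.

\begin{lemm} \label{lemm:swap}
There is $c \in p\Cor(\Gm,\Gm)p$ such that $\tau (p \boxtimes p) \sim p \boxtimes
c$.
\end{lemm}
\begin{proof}
Let $x,y$ be the coordinates on $\Gm \times \Gm$. On $\cO^2$ consider the forms
$\varphi = \langle 1, x \rangle$ and $\psi_\lambda = g(\lambda)^*\langle x, xy
\rangle$, with $g(\lambda)$ as in the proof of Proposition \ref{prop:pairs}. The
automorphism $\theta_\lambda = \varphi^{-1}\psi_\lambda$ is self-adjoint for
$\varphi$, and
\[ \theta_0 = \operatorname{diag}(x,y), \qquad
   \theta_1 = \operatorname{diag}(xy, 1). \]
The commuting pair $(\theta_\lambda, xy\,\theta_\lambda^{-1})$ defines an element
of $\Cor(\mathbb{G}_m^2 \times \Aone, \mathbb{G}_m^2)$.

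At $\lambda = 0$ this element is $\id + \tau(\mu \boxtimes \id)$, where $\mu$ is
the identity of $\Gm$ with the form $\langle u \rangle$. At $\lambda = 1$ it is a
sum of two terms, in each of which one of the automorphisms is $1$. So it is
killed by postcomposition with $p \boxtimes p$. Composing on both sides with $p
\boxtimes p$ and then with $\tau$, we get $\tau(p \boxtimes p) \sim c \boxtimes p$
for $c = -p\mu p$. Conjugating by $\tau$ gives the claim.
\end{proof}

\begin{prop} \label{prop:cancel}
For affine $X$, the map \eqref{eq:bond} is an equivalence.
\end{prop}
\begin{proof}
By the spectral sequence of a geometric realization, we may assume that $\Phi$
takes values in abelian groups. Fix $i$ and put $h(X,Y) = H_i(\Phi(\cP(X \times
\Delta^\bullet, Y)))$. Tensor products let correspondences act on $h$ in both
variables, and give external products with correspondences. These operations
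satisfy the usual associativity and interchange laws. Since $h$ is homotopy
invariant in $X$, homotopic correspondences act in the same way, on either side.
We must show that
\[ h(X, *) \to p\, h(X \times \Gm, \Gm)\, p, \qquad z \mapsto z \boxtimes p \]
is bijective.

\emph{Residues.} Let $X = \Spec B$. An object of $\cP(X \times \Gm, Y \times \Gm)$
is a projective $B[u^{\pm 1}]$-module $P$ with an automorphism $\theta$ and a
commuting action of $A \otimes \cO(Y)$. Call a Laurent polynomial over $B$
\emph{bimonic} if on each component of $X$ it is non-zero and its highest and
lowest coefficients are units. Let $\cQ_n$ be the full subcategory on which $d_r =
\det(u^r - \theta)$ is bimonic for all $r \ge n$. It is closed under sums,
summands, duals and base change in $X$. On each component, $\det\theta$ is a unit
of $B$ times a power of $u$. So for large $r$ the extreme terms of $d_r$ are
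$u^{r \operatorname{rk} P}$ and $\pm\det\theta$. Hence every object lies in some
$\cQ_n$.

For $P \in \cQ_n$ and $r \ge n$, put $\rho_r P = \coker(u^r - \theta)$. It is
killed by $d_r$, and so is finitely presented over $B$. It is flat over $B$ because
$u^r - \theta$ is injective on all fibres. So it is an object of $\cP(X,Y)$. Taking
the residue along $d_r = 0$ defines a pairing
\[ \rho_r P \times \rho_r(P^*) \to B, \qquad
   (v, \xi) \mapsto \operatorname{Res}\ \xi((u^r - \theta)^{-1} v)\, du. \]
It is perfect, as one checks on geometric fibres by local duality on the curve
$\Gm$. It is compatible with biduality, with the actions and with base change.
Thus $\rho_r: \cQ_n \to \cP(X,Y)$ is a morphism in $\Add$, natural in $X$.

Since $\Phi$ preserves filtered colimits, $h(X \times \Gm, Y \times \Gm)$ is the
colimit of the corresponding groups for the $\cQ_n$. Each of its elements $w$
therefore has a sequence of residues $\rho_r(w) \in h(X,Y)$, which is well defined
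for $r \gg 0$.

\emph{Injectivity.} We claim that for $z \in h(X,Y)$ and $r \gg 0$,
\begin{equation} \label{eq:left-inverse}
\rho_r(z \boxtimes p) = -\langle -1 \rangle z.
\end{equation}
Indeed $\rho_r(z \boxtimes \id)$ and $\rho_r(z \boxtimes e)$ are the products of
$z$ with the residue forms on $k[u^{\pm 1}]/(u^r - u)$ and $k[u^{\pm 1}]/(u^r -
1)$. For a monic polynomial $q$ of degree $r$, the Gram matrix of the residue form
on $k[u]/q$ has ones on the antidiagonal and zeros above it. So its class in
$GW(k)$ depends only on $r$. Inverting $u$ does not change $k[u]/(u^r - 1)$, and
it removes a summand $\langle -1 \rangle$ from $k[u]/(u^r - u)$. This proves
\eqref{eq:left-inverse}, and with it injectivity.

\emph{Surjectivity.} Let $w = pwp \in h(X \times \Gm, \Gm)$. By Lemma
\ref{lemm:swap} we have $p \boxtimes c^2 \sim p \boxtimes p$, and
\[ \tau (w \boxtimes p) \tau = (p \boxtimes c)(w \boxtimes p)(p \boxtimes c)
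   = (w \boxtimes p)(p \boxtimes c^2) = w \boxtimes p. \]
Apply $\rho_r$ in the last variables, for $r \gg 0$. The right hand side becomes
$-\langle -1 \rangle w$ by \eqref{eq:left-inverse}. The left hand side becomes
$\rho_r(w) \boxtimes p$, because $\rho_r$ commutes with external products in the
other variables. Hence $w = (-\langle -1 \rangle \rho_r(w)) \boxtimes p$.
\end{proof}

\begin{prop} \label{prop:effective}
The $S^1$-spectrum $M(\Phi\{1\})$ is $1$-effective.
\end{prop}
\begin{proof}
Put $\cN_X = \Aut \cP(X)$. For $\lambda \in \cO(X)$, let $\cN_{X,\lambda}$ be the
full subcategory on which $\theta_\lambda = 1 - \lambda + \lambda\theta$ is
invertible. Consider the presheaves of spectra
\[ \cF(X) = \Phi(\cN_X), \quad
   \cF'(X) = \bigoplus_{\lambda} \Phi(\cN_{X,\lambda}), \quad
   \cF''(X) = \bigoplus_{\lambda} \Phi(\cN_X). \]
Note that $\cF'' = \cF \wedge \mathbb{A}^1_+$. We claim that the cone of $\cF' \to
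\cF''$ is $1$-effective after motivic localization.

For $P \in \cN_X$, let $\add(P)$ be the full subcategory of summands of sums of
copies of $P \oplus P^*$. The isomorphism classes of objects of $\cN_X$ are
directed by the preorder $P \le Q \iff P \in \add(Q)$. Both $\cN_X$ and
$\cN_{X,\lambda}$ are the directed unions of the categories $\add(P)$ which they
contain. Let $B_n$ be the presheaf of chains $P_0 \le \dots \le P_n$, and let
$\Psi$ be the presheaf of spectra on $Sm(k)_{/B_n}$ with value $\Phi(\add(P_0))$ on
such a chain. Then $\cF' \to \cF''$ is the geometric realization of the maps
\begin{equation} \label{eq:chains}
\bigoplus_{b \in B_n(X)} \ \bigoplus_{\lambda:\ P_n \in \cN_{X,\lambda}} \Psi(X,b)
\longrightarrow \bigoplus_{b \in B_n(X)} \ \bigoplus_{\lambda} \Psi(X,b).
\end{equation}

The map \eqref{eq:chains} makes sense for any presheaf of spectra $\Psi$ on
$Sm(k)_{/B_n}$, and it commutes with colimits and shifts in $\Psi$. If $\Psi$ is
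represented by $(X,b)$, then \eqref{eq:chains} is the suspension spectrum of $U
\subset X \times \Aone$, where $U$ is the locus on which $\det(\theta_\lambda|P_n)$
is invertible. This open subset contains $X \times 0$, so it is dense. The claim
follows from (S3).

We now work in the quotient of $\SH^{S^1}(k)$ by the $1$-effective objects. There
the map $\cF' \to \cF'' \to \cF$ is an isomorphism. The summands $\lambda = 0$ and
$\lambda = 1$ give two sections $i_0, i_1$ of this map, so $i_0 = i_1$. The
duality preserving functors $(P,\theta) \mapsto (P,\theta_\lambda)$ define $\chi:
\cF' \to \cF$. Here $\chi i_1$ is the identity, and $\chi i_0$ is the idempotent
induced by $(P,\theta) \mapsto (P,1)$. So the complementary summand $M(\Phi\{1\})$
vanishes in the quotient.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:machine}]
Apply Proposition \ref{prop:cancel} to $\Phi\{t\}$. Together with (F), it shows
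that $M(\Phi\{t\}) \to \Omega_\Gm M(\Phi\{t+1\})$ is an isomorphism on homotopy
sheaves. So we have an $\Omega_\Gm$-spectrum $E = E(\Phi)$. All assertions other
than very effectivity are clear from the construction.

For $t \ge 1$, Proposition \ref{prop:effective} and (S2) give $\Omega^\infty_s
s_0(\Gmp{t} \wedge E) \wequi s_0 M(\Phi\{t\}) \wequi 0$. By (S1), $s_{-t} E \wequi
0$. Hence $E \wequi \colim_t f_{-t} E \wequi f_0 E$ is effective. It is very
effective by (S1), because $M(\Phi)$ is connective.
\end{proof}

\section{The Comparison with Generalized Slices}
\label{sec:comparison}

By (H4), the invariants $G^j$, $Z^j$ and $N^j$ are homotopy invariant on the
categories $\cP(X)$ with $X$ affine. So $M(Z^j)$ and $M(N^j)$ are sheaves, which we
denote $\ul{Z}^j$ and $\ul{N}^j$. Consequently $E(Z^j)$ and $E(N^j)$ lie in
$\SH(k)^{\eff,\heartsuit}$. Write $A_F = A \otimes F$.

\begin{lemm} \label{lemm:birational}
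\begin{enumerate}[(1)]
\item The map $M(G^j) \to M(\tau_{\ge 0} GW^{[j]})$ is an equivalence.
\item For even $j$ we have $\ul{N}^j \iso \ker(\ul{Z}^{j-1} \to \ul{K}_0)$.
\item For all $j$ we have $(\ul{N}^j)_{-1} = 0$.
\end{enumerate}
\end{lemm}
\begin{proof}
For (1), only $\pi_0$ for odd $j$ is in question. Both sheaves are strictly
homotopy invariant, and they agree on fields by (H3). Then (2) follows from
\eqref{eq:N}. Since $K_0(A_F[u^{\pm 1}]) = K_0(A_F)$, we have $(\ul{K}_0)_{-1} = 0$
by (F). For even $j$ the sheaf $\ul{N}^j$ is a subquotient of $\ul{K}_0$, by (2).
This gives (3).
\end{proof}

Put $E^j = E(G^j)$. By Theorem \ref{thm:machine}, $\kappa_j$ induces a map $T
\wedge E^{j-1} \to E^j$. Let $Q^j$ be its cofibre. Lemma \ref{lemm:step} gives a
triangle
\begin{equation} \label{eq:layer}
E(N^j)[1] \to Q^j \to E(Z^j).
\end{equation}

\begin{lemm} \label{lemm:cover}
We have $T \wedge E^{j-1} \wequi \tilde{f}_1 E^j$ and $E(\tau_{\ge 1} G^j) \wequi
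\tilde{f}_{1/2} E^j$.
\end{lemm}
\begin{proof}
The spectrum $T \wedge E^{j-1}$ is very $1$-effective by Theorem
\ref{thm:machine}. By \eqref{eq:layer} and Lemma \ref{lemm:birational}(3), we have
$\ul{\pi}_i(Q^j)_{-1} = 0$ for $i \ge 1$. So $\tilde{f}_1 Q^j \wequi f_1(Q^j_{\ge
1}) \wequi 0$. For very $1$-effective $V$ we thus have $[V, Q^j] = 0 = [V[1],
Q^j]$. Hence $[V, T \wedge E^{j-1}] \to [V, E^j]$ is bijective, which is the first
claim.

The spectrum $E(\tau_{\ge 1} G^j)$ is effective and $1$-connective. The cofibre of
its map to $E^j$ is $E(Z^j)$, which lies in the effective heart. This gives the
second claim.
\end{proof}

We define
\[ KO_A = \colim\,(E^0 \to T^{\wedge -1} \wedge E^1 \to T^{\wedge -2} \wedge E^2 \to
   \cdots) \]
and $KO_A^{[m]} = T^{\wedge m} \wedge KO_A$. Since the upper indices are taken
modulo $4$, we have $KO_A^{[m+4]} \wequi KO_A^{[m]}$.

\begin{thm} \label{thm:main}
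Let $m \in \ZZ$.
\begin{enumerate}[(1)]
\item The $S^1$-spectrum $\tau_{\ge 0} \Omega^\infty_s KO_A^{[m]}$ is the sheaf
  associated with $X \mapsto \tau_{\ge 0} GW^{[m]}(A \otimes \cO(X))$, for $X$
  affine.
\item The Grayson filtration is the generalized slice filtration. That is, there
  is an equivalence of towers
  \[ E(W^t) \wequi \tilde{f}_t KO_A^{[m]} \qquad (t = 0, \tfrac12, 1, \tfrac32,
     \dots). \]
\item For all $n \in \ZZ$ we have $\tilde{s}_n KO_A \wequi T^{\wedge n} \wedge
  Q^{-n}$, with $Q^{-n}$ given by \eqref{eq:layer}.
\end{enumerate}
\end{thm}
\begin{proof}
After reindexing, $KO_A^{[m]}$ is the colimit of the spectra $T^{\wedge s} \wedge
E^{m-s}$ as $s \to -\infty$. By Lemma \ref{lemm:cover} and (S1), the transition map
out of the $s$-th term is the very $s$-effective cover of the next term. The
functor $\tilde{f}_t$ preserves filtered colimits, because very $t$-effective
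spectra are generated by compact objects. Hence for every integer $t$,
\[ \tilde{f}_t KO_A^{[m]} \wequi T^{\wedge t} \wedge E^{m-t}, \]
compatibly with the transition maps. This proves (3).

For $t \ge 0$, the right hand side is $E(W^t)$ by Theorem \ref{thm:machine}. The
second part of Lemma \ref{lemm:cover}, smashed with $T^{\wedge t}$, identifies the
terms with half-integer index. This proves (2).

Taking $t = 0$ gives $\tau_{\ge 0} \Omega^\infty_s KO_A^{[m]} \wequi M(G^m)$. Now
(1) follows from Lemma \ref{lemm:birational}(1) and (H4).
\end{proof}

\begin{corr} \label{corr:KO}
Let $A = k$, and let $KO$ be the usual hermitian $K$-theory spectrum. Then there
is an equivalence of towers of $S^1$-spectra $M(W^t) \wequi \Omega^\infty_s
\tilde{f}_t KO^{[m]}$. In particular the two spectral sequences agree on every
smooth $k$-scheme. Moreover $M(N^0\{t\}) \wequi \Omega^\infty_s(\Gmp{t} \wedge
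H_\mu \ZZ/2)$, $M(N^2\{t\}) \wequi 0$, and
\[
M(Z^j\{t\}) \wequi \Omega^\infty_s \left( \Gmp{t} \wedge
  \begin{cases}
  \tilde{H}\ZZ & j = 0 \\
  0            & j = 1 \\
  H_\mu \ZZ    & j = 2 \\
  H_\mu \ZZ/2  & j = 3
  \end{cases} \right).
\]
\end{corr}
\begin{proof}
By Theorem \ref{thm:main}(1), the spectra $KO^{[m]}$ and $KO_k^{[m]}$ have the same
connective underlying $S^1$-spectrum. So the first claim follows from
\eqref{eq:intrinsic} and Theorem \ref{thm:main}(2). Now take $m = j + t$ and
compare the layers in Theorem \ref{thm:tower} with those computed in
\cite[Theorem 16]{bachmann}.
\end{proof}

\paragraph{Remark.} The same argument applies to any $A$, and to any motivic
spectrum satisfying Theorem \ref{thm:main}(1). This is why we do not need to
compare the bonding maps of $KO_k$ with those of $KO$. On a field $F$ no
sheafification is involved. There the generalized slice spectral sequence is the
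spectral sequence of Theorem \ref{thm:tower} for the ring $A_F$.

\medskip
The next result shows that any other construction with the same layers gives the
same filtration.

\begin{prop} \label{prop:unique}
Let $\dots \to V^2 \to V^1 \to V^0 = M(G^m)$ be a tower in $\SH^{S^1}(k)$. Suppose
that each $V^t$ is $t$-connective, and that $V^t/V^{t+1}$ is an extension of
$\Sigma^t M(Z^{m-t}\{t\})$ by $\Sigma^{t+1} M(N^{m-t}\{t\})$. Then $V^t \wequi
M(W^t)$, as towers over $M(G^m)$.
\end{prop}
\begin{proof}
The layer $V^s/V^{s+1}$ is $s$-effective by (S2). So for $q < t \le s$ we have $s_q
V^t \wequi s_q V^s$. Slices of $S^1$-spectra preserve connectivity \cite[Section
6]{by}, so this spectrum is $s$-connective for all $s \ge t$, and hence zero. Thus
$V^t$ is $t$-effective.

For $s < t$, the spectrum $\Omega_\Gm^t(V^s/V^{s+1})$ is concentrated in degree
$s$, by Theorem \ref{thm:machine} and Lemma \ref{lemm:birational}(3). Therefore
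$\Omega_\Gm^t V^t \wequi \tau_{\ge t} \Omega_\Gm^t V^0$. It follows that $V^t \to
\tau_{\ge t} V^0$ becomes an equivalence after applying $f_t$. So $V^t \wequi f_t
\tau_{\ge t} V^0$ is the universal $t$-effective, $t$-connective object over $V^0$.
The same holds for $M(W^t)$, by \eqref{eq:intrinsic} and Theorem \ref{thm:main}.
The universal property makes the resulting equivalences compatible.
\end{proof}

\section{Central Simple Algebras with Involution}
\label{sec:algebras}

We put $\tilde{H}\ZZ_A^+ = E(Z^0)$ and $\tilde{H}\ZZ_A^- = E(Z^2)$. If $\sigma$ is
orthogonal, we also put $H(\ZZ/2)_A = E(Z^3)$. By Theorem \ref{thm:machine}, the
cohomology theories of these spectra in weight $t$ are computed by the explicit
complexes $C_* Z^j\{t\}$.

\begin{thm} \label{thm:csa}
\begin{enumerate}[(1)]
\item Let $A$ be central simple and $\sigma$ orthogonal. Then $\ul{Z}^3(F)$ is
  $\ZZ/2$ if $A_F$ is split, and zero otherwise. For $n \equiv 1, 2, 3 \pmod 4$,
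  the spectrum $T^{\wedge -n} \wedge \tilde{s}_n KO_A$ is $H(\ZZ/2)_A$,
  $\tilde{H}\ZZ_A^-$ and $0$ respectively. For $n \equiv 0$ it is $\tilde{s}_0
  KO_A$, and there is a triangle
  \[ H(\ZZ/2)_A[1] \to \tilde{s}_0 KO_A \to \tilde{H}\ZZ_A^+. \]
\item If $A$ is central simple and $\sigma$ is symplectic, the same holds with $n$
  and $j$ shifted by $2$. In particular $\tilde{H}\ZZ_A^+$ and $\tilde{H}\ZZ_A^-$
  are exchanged.
\item Let $A$ be central simple over a quadratic extension of $k$, and $\sigma$
  unitary. Then $T^{\wedge -n} \wedge \tilde{s}_n KO_A$ is $\tilde{H}\ZZ_A^+$ for
  even $n$ and $E(Z^1)$ for odd $n$. Here $\ul{Z}^1(F) = K_0(B)$ if $A_F \iso B
  \times B^{op}$, and $\ul{Z}^1(F) = 0$ if the centre of $A_F$ is a field.
\end{enumerate}
\end{thm}
\begin{proof}
By Theorem \ref{thm:main}(3), we have to determine $E(Z^j)$ for odd $j$ and
$E(N^j)$ for even $j$. A morphism in $\SH(k)^{\eff,\heartsuit}$ is an isomorphism
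if it is one on fields. We use that a non-zero $A_F$-module $P$ carries a form of a
given type if and only if $\operatorname{End}(P)$ has an involution of the
corresponding type \cite[Theorem 4.2]{kmrt}.

(1) The algebra $\operatorname{End}(P)$ always has an orthogonal involution. It
has a symplectic one if and only if its degree is even \cite[Corollary
2.8]{kmrt}. The index of $A_F$ is a power of $2$, so odd degree occurs only when
$A_F$ is split. Hence $\ul{Z}^1 = 0$, and $\ul{Z}^3$ is as stated. Since $K_0(A_F)$
is torsion free, Lemma \ref{lemm:birational}(2) gives $\ul{N}^2 = 0$ and $\ul{N}^0
\iso \ul{Z}^3$. The last isomorphism is induced by the inclusions of the additive
invariant $\ker(Z^3 \to K_0)$ into $N^0$ and $Z^3$. So $E(N^0) \wequi E(Z^3)$.

(2) The argument is the same, with hermitian and skew-hermitian forms exchanged.

(3) Scaling by a central unit $z$ with $\sigma(z) = -z$ identifies $\cP(X)^-$ with
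$\cP(X)$. So only the parity of $j$ matters. If the centre of $A_F$ is a field,
every module carries a form. Then $\ul{Z}^1(F) = 0$, and $\ul{N}^0(F) = 0$ by Lemma
\ref{lemm:birational}(2). If $A_F \iso B \times B^{op}$, the category of
$A_F$-modules is $\Hyp$ of the category of $B$-modules. Then $\ul{Z}^1(F) =
K_0(B)$, and $\ul{N}^0(F) = 0$ because the hyperbolic map is split surjective.
\end{proof}

\paragraph{A Matsumoto Theorem.}
Define
\[ K_n^{MW}(A_F, \sigma) = H_0\, C_* Z^0\{n\}(A_F). \]
This group is generated by the isometry classes of hermitian spaces over $A_F$ with
$n$ commuting self-adjoint automorphisms. There are three kinds of relations.
Orthogonal sum is addition. A class vanishes if one of its automorphisms is the
identity. The specializations at $0$ and $1$ of such an object over $A_F[\lambda]$
are equal. For $A = k$ this group is Milnor-Witt $K$-theory, by Corollary
\ref{corr:KO} and \cite[Theorem 17]{bachmann}.

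In general, the map $W^n \to W^0$ for $m = n$ gives homomorphisms
\[ K_n^{MW}(A_F,\sigma) \to GW_n^{[n]}(A_F) \qquad (n \ge 0). \]

\begin{corr} \label{corr:matsumoto}
Let $A$ be central simple and $\sigma$ orthogonal. Then these homomorphisms are
isomorphisms for $n \le 2$. In particular, the Schur multiplier of the stable
unitary group of skew-hermitian forms over $(A_F,\sigma)$ is $K_2^{MW}(A_F,
\sigma)$.
\end{corr}
\begin{proof}
The case $n = 0$ is (H4). By the proof of Theorem \ref{thm:csa} we have $E(Z^1)
\wequi 0 \wequi E(N^2)$. So Theorem \ref{thm:machine} shows that $C_*
Z^1\{t\}(A_F)$ and $C_* N^2\{t\}(A_F)$ are acyclic for all $t$. Now apply Theorem
\ref{thm:tower}. For $m = 1$ we get $C_* W^1 \wequi C_* W^0$, which gives the case
$n = 1$. For $m = 2$ we get $C_* W^2 \wequi \tau_{\ge 1} C_* W^0$. This gives the
case $n = 2$, and also $GW_1^{[2]}(A_F) = 0$. So the stable unitary group is
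perfect, and its second homology is $GW_2^{[2]}(A_F)$.
\end{proof}

For $A = k$ this recovers the Matsumoto-Suslin description of $K_2 Sp(F)$ as
$K_2^{MW}(F)$. For non-split $A_F$, the groups in question are the stable non-split
groups of type $C$.

\end{document}
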